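\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}

\title[Lower order terms in the shape of cubic fields]{A short proof of the lower order terms\\ in the shape of cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
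\subjclass[2020]{Primary 11R16, 11R45, 11H06, 11M36}
\keywords{Cubic field, lattice shape, equidistribution, Eisenstein series, binary cubic form}

\begin{document}

\begin{abstract}
Hough and Lee evaluated the Weyl sums of the real analytic Eisenstein series over the shapes of cubic fields, with a main term of size $X^{11/12}$ and an error $O(X^{13/15+\epsilon})$. We give a short proof of their theorem, which also reduces the error to $O(X^{3/4+\epsilon})$. The proof fixes the leading coefficient of a binary cubic form and applies Poisson summation to the other three. It uses no Shintani zeta functions, and needs only an elementary upper bound for the reducible forms.
\end{abstract}

\maketitle

\section{Introduction}

The ring of integers of a cubic field $K$, taken modulo $\zed$, is a lattice of rank two. Its similarity class is a point $\Lambda_K$ of the modular surface, called the shape of $K$. The shapes equidistribute as the discriminant grows, but fields of discriminant at most $X$ in absolute value reach no higher than $O(X^{1/6})$ in the cusp. Hough and Lee \cite{HL24} showed that this barrier produces a term of size $X^{11/12}$ in the Weyl sums of the Eisenstein series. This article gives a short proof of their result.

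We normalize $\Lambda_K$ by the base points of \cite{HL24}, which are recalled in Section \ref{forms_section}. For real $r$, let $\E_r$ be the Eisenstein series for $\SL_2(\zed)$ of Laplace eigenvalue $\frac14+r^2$, and put $z=2ir$. Write $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and write $\tilde F$ for the Mellin transform of $F$. The Weyl sums are
\[
S^\pm(\E_r,F,X)=\sum_{[K:\bQ]=3,\,S_3}F\left(\frac{\pm\Disc K}{X}\right)\E_r(\Lambda_K),
\]
taken over non-Galois cubic fields up to isomorphism.

\begin{theorem}\label{main_theorem}
Let $F\in C_c^\infty(\bR^+)$. For $X\ge2$,
\begin{align*}
S^\pm(\E_r,F,X)={}&c_\pm(z)\tilde F\left(\frac{11+z}{12}\right)X^{\frac{11+z}{12}}
+\frac{\xi(z)}{\xi(1+z)}c_\pm(-z)\tilde F\left(\frac{11-z}{12}\right)X^{\frac{11-z}{12}}\\
&+O_{F,z,\epsilon}\left(X^{\frac34+\epsilon}\right),
\end{align*}
where $c_+(z)=3^{-\frac{7+z}{4}}c(z)$, $c_-(z)=\frac13c(z)$ and
\[
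c(z)=2^{\frac{z-7}{6}}\pi^{\frac{1+2z}{6}}\cos\left(\frac{\pi(1-z)}{6}\right)
\frac{\zeta\left(\frac{1-z}{3}\right)\Gamma\left(\frac{1-z}{3}\right)\Gamma\left(\frac{2+z}{6}\right)}
{\Gamma\left(\frac{5+z}{6}\right)\zeta(2)\zeta\left(\frac{7+2z}{3}\right)}.
\]
\end{theorem}

This is Theorem 1 of \cite{HL24}, with the exponent $\frac{13}{15}$ in the error term replaced by $\frac34$.

Cubic fields correspond to classes of maximal irreducible binary cubic forms $(a,b,c,d)$. The proof in \cite{HL24} applies Poisson summation to all four coefficients. This brings in the reducible forms with $a=0$, whose contribution has size $X^{5/4}$ and is removed using a second family of zeta functions. It also brings in singular dual forms, whose integrals are regularized and evaluated orbit by orbit.

We keep $a\ge1$ fixed and apply Poisson summation only to $(b,c,d)$, so that neither step is needed. At height $y$ in the cusp we sieve for maximality with moduli $q\le X^{1/4}y^{1/2}$. Below this cutoff, a congruence confines the non-zero frequencies to a few quadrics, on which the divisor bound is enough to count them. Above it, the Eisenstein series is $O(qX^{-1/4})$, and the classical tail estimate applies. The zero frequency gives the main term after one contour shift.

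Besides textbook facts about $\zeta$ and $\E_r$, we quote only the basic theory of cubic rings and binary cubic forms, the upper bound $O(X)$ for the number of cubic orders, and the upper bound $O(X^{1/2})$ for the number of cyclic cubic fields.

\subsection{Related work}
Davenport and Heilbronn \cite{DH71} counted cubic fields. The secondary term in their count is due to Bhargava, Shankar and Tsimerman \cite{BST13} and to Taniguchi and Thorne \cite{TT13}; see \cite{BTT24}, \cite{A26} for later error terms. Equidistribution of shapes was proved by Terr \cite{T97}, and in degrees up to five by Bhargava and Harron \cite{BH16}. Hough \cite{H19} bounded the cuspidal Weyl sums. The Eisenstein twists of Shintani's zeta functions \cite{S72}, on which \cite{HL24} rests, were introduced in \cite{HL20} and extended to number fields in \cite{LTB26}.

Several ideas below are taken from earlier work. Lemma \ref{unfolding_lemma} is Bhargava's averaging method (see \cite[Section 5]{BST13}), with Selberg's eigenfunction principle inserted as in \cite{H19}, \cite{HL24}. Slicing by the leading coefficient and summing the slices by Mellin inversion comes from \cite[Section 6]{BST13}; smoothed versions of the averaging method appear in \cite{A21}, \cite{ST25}. The Fourier transform of the non-maximality condition, in all four variables, drives the sieve of \cite{TT13}. Local densities with a fixed leading coefficient occur in \cite{BHS20}, and quadratic congruences on the Fourier support, like that of Lemma \ref{fourier_lemma}, are used for monic polynomials in \cite[Section 5]{AG24}. Lemma \ref{tail_lemma} is the uniformity estimate of \cite{DH71}, \cite{BBP10}, and we include its proof.

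\section*{Notation and conventions}

Put $e(t)=e^{2\pi it}$ and $\tilde F(s)=\int_0^\infty F(t)t^{s-1}dt$. The letter $p$ denotes a prime, $q$ a positive squarefree integer, and $\omega(q)$ its number of prime factors. Implied constants may depend on $F$, $r$ and $\epsilon$, and $\epsilon>0$ may change from line to line. The sign $\pm$ is fixed throughout. We set $n=3$ for the sign $+$ and $n=1$ for the sign $-$.

Let $G=\SL_2(\bR)$ and $\Gamma=\SL_2(\zed)$. Points of the upper half plane $\bH$ are written $\tau=u+iy$, and $d\tau=y^{-2}du\,dy$ is the hyperbolic measure. Let $\sF=\{|u|\le\frac12,\ |\tau|\ge1\}$ be the standard fundamental domain. We use the matrices
\[
\nu_u=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
g_\tau=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\nu_{u/y},\qquad
\kappa_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
Thus $g_\tau i=\tau$, and $d\tau\,d\theta$ is a Haar measure on $G=\{g_\tau\kappa_\theta:\tau\in\bH,\ 0\le\theta<2\pi\}$.

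\section{Review of Eisenstein series}

The function $\E_r(\tau)$ is the value at $s=\frac{1+z}{2}$ of the continuation of $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\IM(\gamma\tau)^s$. When $r=0$ it vanishes identically and $\xi(z)/\xi(1+z)$ takes the value $-1$, so Theorem \ref{main_theorem} is trivial. We assume $r\ne0$.

The function $\E_r$ is invariant under $\Gamma$ and under $\tau\mapsto-\bar\tau$. Its Fourier expansion \cite[Chapter 3]{I02} gives
\begin{equation}\label{constant_term}
\int_0^1\E_r(u+iy)\,du=y^{\frac{1+z}{2}}+\frac{\xi(z)}{\xi(1+z)}y^{\frac{1-z}{2}},
\qquad \E_r(\tau)\ll y^{\frac12}\quad(\tau\in\sF).
\end{equation}

Let $k(\tau',\tau)\ge0$ be a non-zero smooth kernel which depends only on the hyperbolic distance, and vanishes when that distance is large. Selberg's eigenfunction principle \cite[Section 1.8]{I02} provides a number $\lambda=\lambda(k,r)$ such that
\begin{equation}\label{selberg}
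\int_\bH k(\tau',\tau)\phi(\tau)\,d\tau=\lambda\phi(\tau')
\end{equation}
for every Laplace eigenfunction $\phi$ on $\bH$ of eigenvalue $\frac14+r^2$. Taking $\phi=y^{1/2}\cos(r\log y)$ and $\tau'=i$ shows that $\lambda>0$ if the support of $k$ is small. Fix such a $k$, scaled so that $\lambda=1$.

\begin{lemma}\label{J_lemma}
For $\RE(s)>\frac23$ let $J(s)=\int_\sF\E_r(\tau)y^{\frac{3(1-s)}{2}}d\tau$. Then
\[
J(s)=\frac{2}{3s-2-z}+\frac{\xi(z)}{\xi(1+z)}\frac{2}{3s-2+z}+J_0(s),
\]
where $J_0$ is entire and bounded in vertical strips. Also, $J(1)=0$.
\end{lemma}

\begin{proof}
The compact part $y\le1$ of $\sF$ gives $J_0$, and the part $y\ge1$ is evaluated by \eqref{constant_term}. By Green's formula on the modular surface truncated at height $T>1$,
\[
-\left(\frac14+r^2\right)\int_{\sF\cap\{y\le T\}}\E_r(\tau)\,d\tau=\frac{d}{dT}\int_0^1\E_r(u+iT)\,du\ll T^{-\frac12}.
\]
Letting $T\to\infty$ gives $J(1)=0$.
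\end{proof}

\section{Cubic rings and binary cubic forms}\label{forms_section}

Let $V$ be the space of real forms $x=(a,b,c,d)=av^3+bv^2w+cvw^2+dw^3$, and let $L$ be the lattice of integral forms. The group $\GL_2(\bR)$ acts by $g\cdot x=\det(g)\,x\circ g^{-1}$. The Delone--Faddeev correspondence (\cite{DF64}, \cite{GGS02}, \cite[Section 2]{BST13}) is a discriminant-preserving bijection between $\GL_2(\zed)$-orbits on $L$ and isomorphism classes of cubic rings. Irreducible forms correspond to orders in cubic fields, and the stabilizer of a form is isomorphic to the automorphism group of its ring.

Let $V_\pm=\{x\in V:\pm\Disc x>0\}$, with base points
\[
x_+=108^{-\frac14}(3v^2w-w^3),\qquad x_-=2^{-\frac12}(v^2w+w^3).
\]
The stabilizer of $x_\pm$ in $G$ is the group of rotations of order $n$, and the map
\[
(P,g)\mapsto x=P^{\frac14}g\cdot x_\pm
\]
is an $n$-fold covering $\bR^+\times G\to V_\pm$, with $P=|\Disc x|$; see \cite{S72}. The shape of $x$ is $\Lambda(x)=gi\in\bH$. It is a smooth function of $x$, and $\Lambda(h\cdot x)=h\Lambda(x)$ for $h\in G$. Since $x_\pm$ is even in $v$, the form $x(-v,w)$ has shape $-\overline{\Lambda(x)}$.

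The shape $\Lambda_K$ is that of a form attached to the ring of integers of $K$, and $\E_r(\Lambda_K)$ does not depend on the choice of form. The action used in \cite{HL24} replaces $g$ by $(g^{-1})^t=\kappa_{\pi/2}g\kappa_{\pi/2}^{-1}$, which gives the same point of $\Gamma\backslash\bH$.

\begin{lemma}\label{coordinate_lemma}
In the coordinates $x=P^{1/4}g_\tau\kappa_\theta\cdot x_\pm$, the leading coefficient and Lebesgue measure are
\[
a=(4n^3)^{-\frac14}P^{\frac14}y^{-\frac32}\sin n\theta,\qquad dx=\tfrac14\,dP\,d\tau\,d\theta.
\]
\end{lemma}

\begin{proof}
We have $a=x(1,0)=P^{1/4}y^{-3/2}x_\pm(\cos\theta,\sin\theta)$, which is the first claim. The two measures are $G$-invariant and scale alike under dilation, so it suffices to compare them at $x_\pm=(0,\beta,0,\beta')$. There the derivatives of $x$ in $P,y,u,\theta$ are
\[
\tfrac14(0,\beta,0,\beta'),\qquad \tfrac12(0,-\beta,0,3\beta'),\qquad(0,0,-2\beta,0),\qquad(\beta,0,3\beta'-2\beta,0).
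\]
Their determinant has absolute value $|\beta^3\beta'|=\frac14|\Disc x_\pm|=\frac14$.
\end{proof}

Define $f\in C_c^\infty(V)$ by $f(x)=F(|\Disc x|)k(\Lambda(x),i)$ on $V_\pm$ and $f=0$ elsewhere. Let
\[
\Phi(a)=\int_{\bR^3}f(a,b,c,d)\,db\,dc\,dd.
\]
Since $\Phi\in C_c^\infty(\bR)$, its Mellin transform is holomorphic in $\RE(s)>0$ and decays rapidly in vertical strips.

\begin{lemma}\label{Phi_lemma}
We have
\[
\tilde\Phi\left(\frac{2+z}{3}\right)=\frac{(4n^3)^{\frac{1-z}{12}}\sqrt\pi\,\Gamma\left(\frac{2+z}{6}\right)}{4n\,\Gamma\left(\frac{5+z}{6}\right)}\tilde F\left(\frac{11+z}{12}\right),
\]
and the same holds with $-z$ in place of $z$.
\end{lemma}

\begin{proof}
By Lemma \ref{coordinate_lemma}, the integral $\tilde\Phi(s)=\int_{a>0}f(x)a^{s-1}dx$ equals
\[
\frac{(4n^3)^{\frac{1-s}{4}}}{4n}\,\tilde F\left(\frac{3+s}{4}\right)\int_\bH k(\tau,i)y^{\frac{3(1-s)}{2}}d\tau\int_{\sin n\theta>0}(\sin n\theta)^{s-1}d\theta.
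\]
The integral in $\theta$ is $\int_0^\pi(\sin\theta)^{s-1}d\theta=\sqrt\pi\,\Gamma(\frac s2)/\Gamma(\frac{s+1}{2})$. At $s=\frac{2+z}{3}$ the power of $y$ is the eigenfunction $y^{(1-z)/2}$, so the integral in $\tau$ is $1$ by \eqref{selberg}. The same argument applies to $-z$.
\end{proof}

We count forms with the weight $f_\tau(x)=f(X^{-1/4}g_\tau^{-1}\cdot x)$. On $V_\pm$ this is
\[
f_\tau(x)=F\left(\frac{|\Disc x|}{X}\right)k(\Lambda(x),\tau).
\]

\begin{lemma}\label{unfolding_lemma}
Let $x_0\in L\cap V_\pm$ be irreducible, with ring $R$. For $\phi=\E_r$ or $\phi=1$,
\[
\int_\sF\phi(\tau)\sum_{\substack{x\in\GL_2(\zed)\cdot x_0\\ a\ge1}}k(\Lambda(x),\tau)\,d\tau=\frac{2}{|\Aut R|}\int_\bH k(\Lambda(x_0),\tau)\phi(\tau)\,d\tau.
\]
The last integral is $\E_r(\Lambda(x_0))$ in the first case, and is independent of $x_0$ in the second.
\end{lemma}

\begin{proof}
The stabilizer of $x_0$ has order $1$ or $3$, so it lies in $\Gamma$. Hence $\GL_2(\zed)\cdot x_0$ is the disjoint union of the $\Gamma$-orbits of $x_0$ and $x_0(-v,w)$. The translates $\gamma\sF$, $\gamma\in\Gamma$, cover $\bH$ twice, and $\phi(-\bar\tau)=\phi(\tau)$. So without the condition $a\ge1$, each of the two orbits contributes the right hand side. That condition halves the total, because irreducible forms have $a\neq0$ and $\Lambda(-x)=\Lambda(x)$. The last statement follows from \eqref{selberg} and the invariance of $k$.
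\end{proof}

For $\tau\in\sF$ put
\[
(A,B,C,D)=X^{\frac14}\left(y^{-\frac32},y^{-\frac12},y^{\frac12},y^{\frac32}\right),
\]
so that $ABCD=X$ and $BD=C^2$. From the definition of $g_\tau$,
\begin{equation}\label{box}
f_\tau(a,b,c,d)=f\left(\nu_{-u/y}\cdot\left(\frac aA,\frac bB,\frac cC,\frac dD\right)\right),\qquad |u/y|\le1.
\end{equation}
Thus $f_\tau$ is supported in a box $|a|\ll A$, $|b|\ll B$, $|c|\ll C$, $|d|\ll D$. In particular there is $Y\ll X^{1/6}$ such that $f_\tau(x)$ and $\Phi(a/A)$ both vanish when $a\ge1$ and $y>Y$. For $y\le Y$ we have
\[
1\ll A\ll B\ll C\ll D\ll X^{\frac12}.
\]

\subsection{Reducible forms}
We need only the following standard bound; compare \cite[Section 5]{BST13}.

\begin{lemma}\label{reducible_lemma}
For $\tau\in\sF$, the number of reducible $x\in L$ with $a\ge1$ and $f_\tau(x)\ne0$ is $O(X^{\frac34+\epsilon})$.
\end{lemma}

\begin{proof}
We may assume $y\le Y$. There are $O(ABC)$ such forms with $d=0$. If $d\ne0$, then $x(t,1)$ has a non-zero rational root with numerator dividing $d$ and denominator dividing $a$. Given $a,b,d$ there are $O(X^\epsilon)$ choices for this root, and each determines $c$. The total is $O(ABDX^\epsilon)$, and $ABD=X/C\ll X^{3/4}$.
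\end{proof}

\section{Conditions of maximality}

A cubic ring is maximal if and only if it is maximal at every prime. By the criterion of Davenport and Heilbronn \cite[Theorem 14]{BST13}, the ring of $x$ is non-maximal at $p$ if and only if $p\mid x$, or $x$ is $\GL_2(\zed)$-equivalent to a form with $p^2\mid a$ and $p\mid b$. The second alternative says that, at some primitive vector of $\zed^2$, the form vanishes modulo $p^2$ and its gradient vanishes modulo $p$. This depends only on the image of the vector in $\mathbb P^1(\mathbb F_p)$. Writing $x(t)=x(t,1)$, it follows that $x$ is non-maximal at $p$ exactly when at least one of the following holds:
\begin{enumerate}
\item[(i)] $p$ divides $a,b,c,d$;
\item[(ii)] $p^2\mid a$ and $p\mid b$;
\item[(iii)] $p^2\mid x(\alpha)$ and $p\mid x'(\alpha)$ for some integer $0\le\alpha<p$.
\end{enumerate}
Let $\sN_q$ be the indicator function of the forms which are non-maximal at every $p\mid q$. It is periodic modulo $q^2$, and $\sN_q(x)=1$ implies $q^2\mid\Disc x$.

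\begin{lemma}\label{tail_lemma}
Let $M_q(T)$ be the number of $\GL_2(\zed)$-classes of irreducible $x\in L$ with $|\Disc x|\le T$ and $\sN_q(x)=1$. For all $T>0$ we have $M_q(T)\ll4^{\omega(q)}T/q^2$.
\end{lemma}

\begin{proof}
The case $q=1$ is Davenport's bound \cite{D51}. Let $p\nmid q$. A class counted by $M_{pq}(T)$ contains a form $px_1$ or a form $(p^2a,pb,c,d)$. In the latter case its ring has index $p$ in the ring of $x_1=(a,b,c,pd)$. In both cases $x_1$ is irreducible, and $\sN_q(x_1)=1$ because the two rings agree away from $p$.

The number of index $p$ subrings of the ring of $x_1$ is the number of zeros of $x_1$ in $\mathbb P^1(\mathbb F_p)$ \cite[Proposition 15]{BST13}. This is at most $3$, unless $x_1=px_2$, when it is $p+1$. Therefore
\[
M_{pq}(T)\le M_q(T/p^4)+3M_q(T/p^2)+(p+1)M_q(T/p^6).
\]
Since $p^{-4}+3p^{-2}+(p+1)p^{-6}\le4p^{-2}$, the lemma follows by induction on $\omega(q)$.
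\end{proof}

For a fixed integer $a\ge1$ and $\eta\in\zed^3$, define
\[
\hat\sN_{q,a}(\eta)=\frac1{q^6}\sum_{b,c,d\bmod q^2}\sN_q(a,b,c,d)\,e\left(\frac{\eta_1b+\eta_2c+\eta_3d}{q^2}\right).
\]
Put $\delta_q(a)=\hat\sN_{q,a}(0)$ and $\Delta(\eta)=\eta_2^2-\eta_1\eta_3$.

\begin{lemma}\label{fourier_lemma}
We have $\delta_q(a)=\prod_{p\mid q}\delta_p(a)$, where
\[
\delta_p(a)=\begin{cases}p^{-2},&p^2\nmid a,\\ p^{-1}+p^{-2}-p^{-3},&p^2\mid a.\end{cases}
\]
Write $q=q_1q_2$ with $q_1=\gcd(q,\eta_1,\eta_2,\eta_3)$. Then $|\hat\sN_{q,a}(\eta)|\le\delta_q(a)/q_2$, and $\hat\sN_{q,a}(\eta)=0$ unless $q_2^2\mid(a,q)\Delta(\eta)$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\hat\sN_{q,a}(\eta)=\prod_{p\mid q}\hat\sN_{p,a}(m_p\eta)$ with integers $m_p$ prime to $p$. So we may take $q=p$. Identify $(b,c,d)$ with the polynomial $bt^2+ct+d$, and $\eta$ with a linear functional on such polynomials.

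Let $U_\alpha$ be the set of $(b,c,d)$ which satisfy (iii) with a given $\alpha$. It is the coset
\[
U_\alpha=a(t-\alpha)^3-at^3+\left\langle(t-\alpha)^2,\ p(t-\alpha),\ p^2\right\rangle_\zed,
\]
and has density $p^{-3}$. If $p\mid a$, the subset $U_\alpha'$ on which $p\mid b$ is a coset of the lattice $\langle p(t-\alpha)^2,\ p(t-\alpha),\ p^2\rangle_\zed$, and has density $p^{-4}$.

If $p\nmid(a,b)$, then (i) and (ii) fail, and $x(t)$ has at most one multiple root modulo $p$. If $p\mid(a,b)$, then (iii) implies (i). So the non-maximal triples form the disjoint union
\[
\bigsqcup_\alpha U_\alpha\quad\text{if }p\nmid a,\qquad\qquad W\sqcup\bigsqcup_\alpha(U_\alpha\setminus U_\alpha')\quad\text{if }p\mid a,
\]
where $W=\{p\mid b,c,d\}$ if $p\,\|\,a$, and $W=\{p\mid b\}$ if $p^2\mid a$. Adding the densities gives $\delta_p(a)$.

The remaining claims are trivial if $p\mid\eta$, so suppose $p\nmid\eta$. The set $W$ contributes nothing, being periodic modulo $p$. A coset of a lattice contributes only if $\eta$ vanishes modulo $p^2$ on that lattice. Put
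\[
\ell_1=\eta(t-\alpha)=\eta_2-\alpha\eta_3,\qquad \ell_2=\eta\left((t-\alpha)^2\right)=\eta_1-2\alpha\eta_2+\alpha^2\eta_3,
\]
and note that $\Delta(\eta)=\ell_1^2-\ell_2\eta_3$. If $U_\alpha$ contributes, then $p\mid\ell_1$ and $p^2\mid\ell_2$, so $p^2\mid\Delta(\eta)$. If $U'_\alpha$ contributes, then $p$ divides $a$, $\ell_1$ and $\ell_2$, so $p^2\mid(a,p)\Delta(\eta)$.

In both cases $\eta\equiv\eta_3(\alpha^2,\alpha,1)\bmod p$, which determines $\alpha$. So at most one set in the disjoint union contributes, and $|\hat\sN_{p,a}(\eta)|\le p^{-3}\le\delta_p(a)/p$.
\end{proof}

The formula for $\delta_p(a)$ and the divisor bound give, for all $T>0$,
\begin{equation}\label{delta_sum}
\sum_{1\le a\le T}(a,q)\delta_q(a)\le\frac{2^{\omega(q)}}{q^2}\sum_{1\le a\le T}(a,q^2)\ll Tq^{-2+\epsilon}.
\end{equation}
The density which results from the sieve is
\[
\rho(a)=\sum_q\mu(q)\delta_q(a)=\frac1{\zeta(2)}\prod_{p^2\mid a}\left(1-\frac1p\right)=\frac1{\zeta(2)}\sum_{m^2\mid a}\frac{\mu(m)}{m},
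\]
and hence
\begin{equation}\label{rho_series}
\sum_{a=1}^\infty\frac{\rho(a)}{a^s}=\frac{\zeta(s)}{\zeta(2)\zeta(1+2s)},\qquad\RE(s)>1.
\end{equation}

\section{Poisson summation with fixed leading coefficient}

The following proposition is the main estimate. Recall that $C=X^{1/4}y^{1/2}$.

\begin{proposition}\label{poisson_proposition}
Uniformly for $\tau\in\sF$ with $y\le Y$,
\[
\sum_{q\le C}\mu(q)\sum_{\substack{x\in L\\ a\ge1}}\sN_q(x)f_\tau(x)=\frac XA\sum_{a=1}^\infty\rho(a)\Phi\left(\frac aA\right)+O\left(X^{\frac34+\epsilon}y^{\frac12}\right).
\]
\end{proposition}

\begin{proof}
Fix $q\le C$ and $1\le a\ll A$. Let $\hat f_{\tau,a}$ be the Fourier transform of $f_\tau(a,\cdot)$ on $\bR^3$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{b,c,d\in\zed}\sN_q(a,b,c,d)f_\tau(a,b,c,d)=\sum_{\eta\in\zed^3}\hat\sN_{q,a}(\eta)\hat f_{\tau,a}\left(\frac\eta{q^2}\right).
\end{equation}

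\emph{The zero frequency.} The matrix $\nu_{-u/y}$ in \eqref{box} fixes the leading coefficient and preserves volume in the other three. So $\hat f_{\tau,a}(0)=BCD\,\Phi(a/A)$, and the term $\eta=0$ equals $\frac XA\delta_q(a)\Phi(\frac aA)$. Multiplied by $\mu(q)$ and summed over $a$ and all $q$, this is the main term. By \eqref{delta_sum}, the terms with $q>C$ contribute $O(X^{1+\epsilon}/C)=O(X^{3/4+\epsilon})$.

\emph{The non-zero frequencies.} By \eqref{box} and integration by parts,
\begin{equation}\label{decay}
\hat f_{\tau,a}\left(\frac\eta{q^2}\right)\ll\frac{BCD}{(1+\|\eta\|)^{5}},\qquad\text{where }\ \|\eta\|=\frac{\max(B|\eta_1|,C|\eta_2|,D|\eta_3|)}{q^2}.
\end{equation}
We claim that, for $T\ge1$,
\begin{equation}\label{frequency_count}
\sum_{0<\|\eta\|\le T}\left|\hat\sN_{q,a}(\eta)\right|\ll T^4X^\epsilon\,\frac{q\,(a,q)\delta_q(a)}{B}.
\end{equation}

Fix one of the $O(X^\epsilon)$ factorizations $q=q_1q_2$. Consider the non-zero terms of the sum with $\gcd(q,\eta_1,\eta_2,\eta_3)=q_1$, and write $\eta=q_1\eta'$. Since $BD=C^2$ and $q\le C$,
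\[
|\Delta(\eta')|\le\frac{2T^2q^4}{q_1^2C^2}\le2T^2q_2^2.
\]
On the other hand, $q_2^2\mid(a,q)\Delta(\eta')$ by Lemma \ref{fourier_lemma}, as $(q_1,q_2)=1$. So $\Delta(\eta')$ takes only $O(T^2(a,q))$ values.

Since $y^2\ge\frac34$, the coordinates of $\eta'$ are at most $H=2Tq^2/(q_1B)$ in absolute value. The number of non-zero integer vectors of this size with a given value of $\Delta$ is $O(H^{1+\epsilon})$. Indeed, there are none if $H<1$. For those with $\eta'_1\eta'_3\ne0$, choose $\eta'_2$ and apply the divisor bound to $\eta'_1\eta'_3$. For the others, $\eta'_2$ is determined up to sign, and there are $O(H)$ choices for $(\eta'_1,\eta'_3)$.

Each term is at most $\delta_q(a)/q_2$ by Lemma \ref{fourier_lemma}, and $H^\epsilon\ll TX^\epsilon$. So this factorization contributes
\[
\ll\frac{\delta_q(a)}{q_2}\cdot T^2(a,q)\cdot\frac{Tq^2}{q_1B}\cdot TX^\epsilon,
\]
which proves \eqref{frequency_count}.

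Combining \eqref{decay} with \eqref{frequency_count} for $T=1,2,4,\dots$, the non-zero frequencies contribute $O(X^\epsilon CD\,q\,(a,q)\delta_q(a))$ to \eqref{poisson}. By \eqref{delta_sum}, the sum of this over $a\ll A$ and $q\le C$ is
\[
\ll X^\epsilon ACD\sum_{q\le C}\frac1q\ll\frac{X^{1+\epsilon}}{B}=X^{\frac34+\epsilon}y^{\frac12}.\qedhere
\]
\end{proof}

\section{The sieve, and proof of Theorem \ref{main_theorem}}

Define
\[
\Theta_q(\tau)=\sum_{\substack{x\in L\text{ irreducible}\\ a\ge1}}\sN_q(x)f_\tau(x).
\]
This vanishes unless $q\ll X^{1/2}$. By inclusion-exclusion, $\sum_q\mu(q)\Theta_q(\tau)$ is the sum of $f_\tau$ over the maximal irreducible forms with $a\ge1$. So Lemma \ref{unfolding_lemma} gives
\begin{equation}\label{sieve}
\frac12\int_\sF\E_r(\tau)\sum_q\mu(q)\Theta_q(\tau)\,d\tau=\sum_{[K:\bQ]=3}F\left(\frac{\pm\Disc K}{X}\right)\frac{\E_r(\Lambda_K)}{|\Aut K|}.
\end{equation}
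There are $O(X^{1/2})$ cyclic cubic fields of discriminant $O(X)$ \cite{C54}. The shape of each is fixed by an element of order $3$ in $\Gamma$, so it is equivalent to $e^{2\pi i/3}$. Hence the right side of \eqref{sieve} is $S^\pm(\E_r,F,X)+O(X^{1/2})$.

\begin{lemma}\label{sieve_lemma}
We have
\[
S^\pm(\E_r,F,X)=\frac12\int_\sF\E_r(\tau)\frac XA\sum_{a=1}^\infty\rho(a)\Phi\left(\frac aA\right)d\tau+O\left(X^{\frac34+\epsilon}\right).
\]
\end{lemma}

\begin{proof}
For each $\tau$, split the sum over $q$ in \eqref{sieve} at $C=X^{1/4}y^{1/2}$.

If $q>C$, then $\E_r(\tau)\ll y^{1/2}<qX^{-1/4}$. Also $\int_\sF|\Theta_q(\tau)|\,d\tau\ll Xq^{-2+\epsilon}$, by Lemma \ref{unfolding_lemma} with $\phi=1$ and Lemma \ref{tail_lemma}. So these terms contribute
\[
\ll\sum_{q\ll X^{1/2}}qX^{-\frac14}\cdot Xq^{-2+\epsilon}\ll X^{\frac34+\epsilon}.
\]

A form $x\in L$ with $f_\tau(x)\ne0$ has $\sN_q(x)=1$ for only $O(X^\epsilon)$ values of $q$, since $0<|\Disc x|\ll X$. By Lemma \ref{reducible_lemma}, adding the reducible forms with $a\ge1$ therefore changes $\sum_{q\le C}\mu(q)\Theta_q(\tau)$ by $O(X^{3/4+\epsilon})$. Proposition \ref{poisson_proposition} now gives
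\[
\sum_{q\le C}\mu(q)\Theta_q(\tau)=\frac XA\sum_{a=1}^\infty\rho(a)\Phi\left(\frac aA\right)+O\left(X^{\frac34+\epsilon}y^{\frac12}\right)
\]
for $y\le Y$, and both sums vanish for $y>Y$. Integrated against $\E_r$, the error is
\[
\ll X^{\frac34+\epsilon}\int_{\sqrt3/2\le y\le Y}y^{\frac12}\cdot y^{\frac12}\,\frac{dy}{y^2}\ll X^{\frac34+\epsilon}\log X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Apply Mellin inversion to $\Phi$, and use \eqref{rho_series} and $A=X^{1/4}y^{-3/2}$. The main term of Lemma \ref{sieve_lemma} becomes
\[
\frac12\cdot\frac1{2\pi i}\int_{\RE(s)=2}\frac{\zeta(s)}{\zeta(2)\zeta(1+2s)}\,\tilde\Phi(s)J(s)X^{\frac{3+s}{4}}ds,
\]
with all sums and integrals converging absolutely.

Move the contour to $\RE(s)=\epsilon$. This is permitted because $\tilde\Phi$ decays rapidly in the strip, while $1/\zeta(1+2s)$ is bounded and the other factors grow at most polynomially. The new integral is $O(X^{3/4+\epsilon})$. By Lemma \ref{J_lemma}, the pole of $\zeta(s)$ is cancelled by $J(1)=0$, and the only poles crossed are those of $J$ at $\frac{2+z}{3}$ and $\frac{2-z}{3}$.

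The residue of $J$ at $\frac{2+z}{3}$ is $\frac23$. By Lemma \ref{Phi_lemma}, this pole contributes $\tilde F\left(\frac{11+z}{12}\right)X^{\frac{11+z}{12}}$ times
\begin{equation}\label{constant}
\frac{(4n^3)^{\frac{1-z}{12}}\sqrt\pi}{12n}\cdot\frac{\Gamma\left(\frac{2+z}{6}\right)\zeta\left(\frac{2+z}{3}\right)}{\Gamma\left(\frac{5+z}{6}\right)\zeta(2)\zeta\left(\frac{7+2z}{3}\right)}.
\end{equation}
The functional equation
\[
\zeta\left(\frac{2+z}{3}\right)=2(2\pi)^{\frac{z-1}{3}}\cos\left(\frac{\pi(1-z)}{6}\right)\Gamma\left(\frac{1-z}{3}\right)\zeta\left(\frac{1-z}{3}\right)
\]
shows that \eqref{constant} equals $\frac13n^{-\frac{3+z}{4}}c(z)=c_\pm(z)$. The other pole contributes the same expression with $-z$ in place of $z$, multiplied by $\xi(z)/\xi(1+z)$.
\end{proof}

\begin{remark*}
For complex cubic fields, the shape defined by the Minkowski form $\sum_\sigma|\sigma(\cdot)|^2$, summed over all three embeddings, corresponds to the base point $x_*=108^{-1/4}(3v^2w+w^3)$ rather than to $x_-$. The proof applies equally to that normalization. Only the angular factor in Lemmas \ref{coordinate_lemma} and \ref{Phi_lemma} changes, and $c_-(z)$ is replaced by
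\[
\frac{\zeta\left(\frac{2+z}{3}\right)}{12\,\zeta(2)\zeta\left(\frac{7+2z}{3}\right)}\int_0^\pi x_*(\cos\theta,\sin\theta)^{\frac{z-1}{3}}d\theta.
\]
\end{remark*}

\end{document}
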